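# Twin-field quantum key distribution beyond the phase-matching limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twin-field quantum key distribution overcomes the repeaterless secret key capacity with laser pulses, a beam splitter and threshold detectors. The highest key rate known for this hardware on a pure-loss line is that of phase matching, $0.0714\sqrt\eta$ bits per pulse at small transmittance $\eta$. No classical post-processing of its data can give more. Here we prove that the same hardware exceeds the phase-matching rate at every loss, with security against general attacks. One user replaces some of his signals by pulses that tell him nothing about the key, and never reveals which ones. At high loss the rate rises by 0.7% for a central relay, by 24% when the two arms differ by 10 dB, and by 54% when they differ by 20 dB. The results are theoretical and asymptotic.

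---

A direct optical link of transmittance $\eta$ carries at most $-\log_2(1-\eta)$ secret bits per mode. This is the repeaterless secret key capacity, SKC$_0$ [1]. Twin-field quantum key distribution (TF-QKD) escapes it by interfering the fields of Alice and Bob at an untrusted station, Charlie, which gives a rate proportional to $\sqrt\eta$ [2]. Minder *et al.* first observed a key rate above the SKC$_0$ in this way [3]. Later work reached 1000 km of fibre [4] and supplied finite-size security proofs [5].

With one station the scaling $\sqrt\eta$ cannot be improved [6], so the margin over the SKC$_0$ is set by the prefactor. The best prefactors come from phase-matching (PM) protocols, in which the key is the sign of a coherent state [7–10]. The highest unconditionally secure rate at 71.1 dB in ref. [3] came from one of them. Lin and Lütkenhaus found the exact PM rate for a pure-loss line, $0.0714\sqrt\eta$ at high loss, and identified it as the loss limit of the scheme [10].

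To our knowledge, no protocol with coherent states and this station has exceeded that value. Sending-or-not-sending encoding [11], optimised with three states and a complete characterisation of the station, reaches half of it [12]. The basic Gaussian-modulated protocol of ref. [13] gives about $0.004\sqrt\eta$. Other proposals change the hardware, using non-classical sources [14] or further stations [15]. For unequal arms, the PM protocols are adapted by giving the users different intensities [16,17].

Here we exceed the PM rate with unchanged optics. Bob occasionally sends a *mask*, a coherent state in quadrature with his signals. A click in such a round leaves him ignorant of Alice's bit. He nevertheless keeps the round and recovers the bit during error correction. For masks sent with a small probability $q$, this costs $O(q)$ bits, whereas the uncertainty of the eavesdropper, Eve, grows as $q\log(1/q)$.

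The ingredients have precedents. Noise added to the raw key can improve QKD [18], although it cannot help error-free PM data. Jamming by a legitimate user is known for classical wiretap channels [19]. Ma and Lütkenhaus used Bob's private knowledge of erasures to reduce the cost of error correction [20], and Bob's amplitude also stays private in ref. [13]. Our tests and our description of Eve follow ref. [10]. What is new is that deliberately introduced erasures raise the rate above the tight error-free value.

## Setup

We consider phase-locked lasers and a station like those of ref. [3], with the phase and intensity modulators of a decoy-state transmitter. The arms have transmittances $0<t_B\le t_A\le1$, detection efficiency included, and we write $r=t_A/t_B$. For a central station with ideal detectors, $t_A=t_B=\sqrt\eta$.

In a key round Alice sends the coherent state $|xa\rangle$, where $x=\pm1$ is her uniformly random bit. Bob sends $|\beta\rangle$, drawn from the distribution

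$$P(\pm b)=\frac{1-q}{2}\quad\text{(signals)},\qquad P(\pm i\gamma)=\frac q2\quad\text{(masks)}.$$

Here $b,\gamma>0$ and $a=b/\sqrt r$, so the two signals reach Charlie with equal intensity. The PM protocol is the case $q=0$.

Charlie mixes the fields on a balanced beam splitter. He announces $s=\pm$ if only the detector at the sum or difference port clicks, and $s=0$ otherwise. If Bob sent a signal, a click tells him $x$. If he sent a mask, the click probabilities do not depend on $x$, and the round is an erasure whose position he knows.

We assume trusted sources and an authenticated classical channel. The fibres and the station may be controlled by Eve.

## Results

Without masks, the rate on a pure-loss line is

$$R_{\rm PM}=(1-e^{-2m})\Big[1-h\Big(\frac{1-c}{2}\Big)\Big],\qquad m=t_Bb^2,\quad c=e^{-2a^2-2b^2+2m},\tag{1}$$

where $h$ is the binary entropy. For $r=1$ this is the formula of ref. [10]. It is also an upper bound for any processing of the same data, including two-way communication (Supplementary Section 1). At high loss and optimal intensity it becomes $\frac{2r}{r+1}\,C\,t_B$, where [10]

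$$C=\max_{M>0}M\,[1-H(M)]\simeq0.07141,\qquad H(M)=h\Big(\frac{1-e^{-2M}}{2}\Big).\tag{2}$$

Our first result is that masks always help on a pure-loss line. For all $t_A$, $t_B$, $b$ and $\gamma$, the protocol achieves against general attacks an asymptotic rate

$$R=R_{\rm PM}+\kappa\,q\log_2\frac1q+O(q),\qquad\kappa>0.\tag{3}$$

Security is proved in the Methods and Eq. (3) in Supplementary Section 2. Taking the optimal PM intensity and a small enough $q$ therefore beats the optimised PM rate at every loss and for every position of the station.

The reason is that, without masks, Eve holds one of two pure states. A direction orthogonal to one of them excludes that bit value with certainty. The masks put weight of order $q$ in this direction, where the entropy has infinite slope. An error would cost Bob a logarithm too, because he would have to locate it. An erasure costs him one bit.

Our second result gives the size of the gain. As $t_B\to0$ at fixed $r$, the ratio $R/t_B$ tends to a closed expression in three $3\times3$ matrices, Eq. (9). Table I lists its values for explicit parameters, which we have not fully optimised.

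| Arm imbalance | Optimised PM rate, Eq. (1) | Upper bound on the standard formula, any intensities | With masks | Mask probability $q$ |
|---|---|---|---|---|
| 0 dB | 0.07141 | 0.07141 | **0.07189** | 0.00255 |
| 10 dB | 0.1298 | 0.1435 | **0.1609** | 0.111 |
| 20 dB | 0.1414 | 0.1660 | **0.2174** | 0.324 |

*Table I. Secret bits per pulse in units of $t_B$, at high loss on a pure-loss line. If only one detector is used for the key, as in ref. [3], all rates are halved.*

On unequal arms, a two-state protocol can gain a little by letting the signals arrive with different intensities, at the price of errors. The third column of Table I bounds the key-rate formula used for such protocols [9,16,17], for every choice of intensities and with perfect parameter estimation. The masks exceed this bound by 12% at 10 dB and by 31% at 20 dB.

The gain on unequal arms also survives imperfect interference. If a click is assigned to the wrong detector with probability $e$, the rate is at least

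$$R-Q\,h(e),\tag{4}$$

where $Q$ is the probability of a single click in a key round (Supplementary Section 4). The visibility of 96.4% measured in ref. [3] corresponds to $e=1.8\%$. With a 10 dB imbalance, Eq. (4) then gives $0.099\,t_B$ at high loss. Intensity-matched PM with one-way error correction gives at most $0.086\,t_B$ under the same noise.

## Conclusions

The phase-matching rate is not the limit of twin-field hardware. Two extra coherent states at one transmitter exceed it at every loss, and increase the margin over the SKC$_0$ by the same factor.

For a central station the improvement is small, and its interest is one of principle. For unequal arms it is tens of per cent. We have not carried out an experiment or extended the maximum distance. The quoted rates assume ideal error correction and negligible dark counts, and the proof gives no practical estimate of the block length or the number of test states. The highest rate attainable with coherent states and this station remains unknown.

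## Methods

**Masked TF-QKD protocol**

Let $\{F_+,F_-,F_0\}$ be the measurement that the fibres and the station perform on the two emitted modes when Eve is absent. The protocol has a test probability $p$, a finite set $T$ of test amplitudes and a tolerance $\xi$.

*State Preparation* – In each of $N$ rounds, each user independently chooses to test with probability $p$, and then sends a coherent state with amplitude uniform in $T$. Otherwise they send the key-round states described in the Setup.

*Measurement* – Charlie announces $s\in\{+,-,0\}$ for every round.

*Announcement* – The users apply a public random permutation to the rounds. Each discloses where they tested and with which amplitude. Bob does not disclose which of his other pulses were masks.

*Sifting* – Alice's raw symbol is $x$ if neither user tested and $s\ne0$. Otherwise it is a blank.

*Parameter Estimation* – For every $z\in T^2$ and every $s$, the users compute the fraction of the $N$ rounds with test pair $z$ and outcome $s$. They abort unless each fraction is within $\xi$ of $p^2|T|^{-2}\langle z|F_s|z\rangle$.

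*Key distillation* – Let $\Lambda=\sum_{s=\pm}\Pr(s)\,H(x|\beta,s)$ be Bob's conditional Shannon entropy per key round when Eve is absent. Alice sends a random hash of her raw string, of fixed length $\lceil N[(1-p)^2\Lambda+\xi]\rceil$. Bob decodes it using his amplitudes. They compare a second hash of $\lceil N^{1/3}\rceil$ bits and apply privacy amplification.

**Key rate**

For a positive operator, not necessarily normalised, write $S(\rho)=-{\rm Tr}\,\rho\log_2\rho$. Define

$$|x,\beta\rangle_s=\sqrt{F_s}\,|xa\rangle|\beta\rangle,\qquad \rho_{s,x}=\frac12\sum_\beta P(\beta)\,|x,\beta\rangle_s\langle x,\beta|,$$

$$\mathcal H_s=\sum_xS(\rho_{s,x})-S\Big(\sum_x\rho_{s,x}\Big).$$

The quantity $\mathcal H_s$ is Eve's conditional entropy of $x$, weighted by the probability of $s$. It depends only on the matrix elements of $F_s$ between the eight key-round states. It is continuous in them and homogeneous of degree one. The Devetak–Winter rate [21] is

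$$R=\mathcal H_++\mathcal H_--\Lambda.\tag{5}$$

On a pure-loss line the two ports carry amplitudes $z_\pm=(\sqrt{t_A}\,\alpha\pm\sqrt{t_B}\,\beta)/\sqrt2$. The no-click operator of a port is the normally ordered exponential of minus its photon number. Hence, for $s=\pm$,

$$\langle\alpha',\beta'|F_s|\alpha,\beta\rangle=\langle\alpha'|\alpha\rangle\langle\beta'|\beta\rangle\,\big(1-e^{-z_s'^{*}z_s}\big)\,e^{-z_{-s}'^{*}z_{-s}}.\tag{6}$$

The symmetry $\beta\to-\beta$ gives $\mathcal H_+=\mathcal H_-$. Write $Q=Q_0+Q_1$, where $Q_0$ and $Q_1$ are the joint probabilities of a single click with a signal and with a mask. Then $\Lambda=Q_1$.

**Security against general attacks**

We show that for every $\varepsilon>0$ there are $p$, $T$ and $\xi$ such that the protocol outputs $N(R-\varepsilon)$ bits. Its secrecy error, its correctness error and its abort probability without Eve all vanish as $N\to\infty$.

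*Finitely many tests suffice.* A bounded operator whose expectation vanishes on all coherent states is zero, by analyticity. By the Hahn–Banach theorem, finite linear combinations of coherent-state projectors are therefore dense in trace norm.

Fix $\theta>0$. For each pair $u,v$ of key-round states, choose such a combination with

$$\Big\|\,|v\rangle\langle u|-\sum_jc_j|z_j\rangle\langle z_j|\,\Big\|_1\le\theta .$$

Let $T$ contain all the single-mode amplitudes that appear. If another measurement $F'$ reproduces every $\langle z|F_s|z\rangle$, $z\in T^2$, to within $\xi'$, then

$$|\langle u|F'_s-F_s|v\rangle|\le\theta+\xi'\sum_j|c_j|.\tag{7}$$

*Collective attacks.* Replace each source by an entangled state whose retained register records the choice of pulse. The registers $A$ and $B$ have dimensions $|T|+2$ and $|T|+4$, and no attack changes their marginal. Charlie's announcement is a third register, of dimension 3.

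Any single-round state with this marginal results from some measurement $F'$ on the emitted modes. We give Eve its purification and all public data. In a key round her states are then $\sqrt{F'_s}\,|xa\rangle|\beta\rangle$, up to an isometry. Her entropy per raw symbol is $(1-p)^2(\mathcal H'_++\mathcal H'_-)$, where the primes mean evaluation with $F'$.

If some test probability differs from its expected value by more than $2\xi$, Hoeffding's inequality bounds the acceptance probability by $\epsilon_{\rm AT}=e^{-2N\xi^2}$. Otherwise Eq. (7) holds with $\xi'=2\xi|T|^2/p^2$. Choose $\theta$, then $p$, then $\xi$ small enough. By continuity, Eve's entropy minus the leakage per round is then at least $R-\varepsilon/2$.

The quantum asymptotic equipartition property [22] and the leftover hash lemma now give a key of length $N(R-\varepsilon/2)-O(N^{2/3})$. Here we take the smoothing and hashing errors to be $\bar\epsilon=\epsilon_{\rm PA}=e^{-N^{1/3}}$.

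*General attacks.* We use the postselection theorem [23] in the fixed-marginal form of ref. [24], Theorem 3 and its corollary. It applies to a permutation-invariant protocol on $N$ finite-dimensional systems, part of which has a fixed product marginal. Suppose that every independent and identically distributed state with that marginal is either accepted with probability at most $\epsilon_{\rm AT}$, or yields by leftover hashing a key of secrecy $\epsilon_{\rm PA}+2\bar\epsilon$. Then shortening the key by $2\log_2g$ bits makes it

$$g\,\big(\epsilon_{\rm PA}+2\bar\epsilon+2\sqrt{2\epsilon_{\rm AT}}\big)\text{-secret}$$

against all attacks, where $g$ is polynomial in $N$.

We have just verified these hypotheses, with $AB$ as the part with fixed marginal. The resulting error tends to zero. Correctness follows from the second hash. Without Eve, the tests pass and Bob decodes with probability tending to one, by the law of large numbers and the Slepian–Wolf theorem. ∎

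---

# Supplementary Information

## 1. Two-state benchmarks

*Matched intensities.* Set $q=0$. For $s=+$, Eq. (6) shows that the only nonzero vectors are $\psi_x=|x,xb\rangle_+$, with

$$\langle\psi_x|\psi_x\rangle=1-e^{-2m},\qquad \frac{\langle\psi_{-x}|\psi_x\rangle}{\langle\psi_x|\psi_x\rangle}=-c .$$

Their normalised mixture has eigenvalues $(1\pm c)/2$, so Eq. (5) reduces to Eq. (1). This rate vanishes as $b\to0$ and as $b\to\infty$, so an optimal intensity exists.

For the upper bound, let Eve apply the square roots of the operators of the four click patterns and keep the output. This passes every test. The key obtainable by any public discussion is at most the conditional mutual information $I(x:\beta|E)$ [25].

The no-click operator is a product of operators on the two modes, so those rounds contribute zero. Double clicks do not occur. In single-click rounds $\beta$ and $x$ determine each other, and the contribution is $\mathcal H_++\mathcal H_-=R_{\rm PM}$.

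At high loss, $R_{\rm PM}/t_B\to2b^2[1-H(M)]$ with $M=a^2+b^2$. Since $2b^2=2rM/(r+1)$, this gives the second column of Table I.

*Arbitrary intensities.* Now let $a$ and $b$ be unrelated, and put $y=ra^2/b^2$. The standard formula is $Q[1-h(e_{\rm bit})-h(e_{\rm ph})]$. Here $e_{\rm ph}\le1/2$ is an upper bound on the fraction of clicks due to emissions with even total photon number [9]. To leading order in $t_B$,

$$\frac{Q}{t_B}=ra^2+b^2=\frac{1+y}{1+y/r}\,M,\qquad (1-2e_{\rm bit})^2=v\equiv\frac{4y}{(1+y)^2}.$$

To this order a click removes one photon and leaves the coherent states unchanged. The even fraction is thus the probability $(1-e^{-2M})/2$ that the remaining photon number is odd, so $h(e_{\rm ph})\ge H(M)$.

We also have $1-h(e_{\rm bit})\le v$, because $h(e)\ge4e(1-e)$. Finally, $H$ is concave with $H(0)=0$, which gives $H(M)\ge vH(M/v)$. Together these imply

$$M[1-h(e_{\rm bit})-h(e_{\rm ph})]\le v^2\,\frac Mv\Big[1-H\Big(\frac Mv\Big)\Big]\le v^2C .$$

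The standard formula, in units of $t_B$, is therefore at most

$$C\,\max_{y>0}\frac{16y^2}{(1+y)^3(1+y/r)}.$$

The maximum is at the positive root of $2y^2+(r-1)y-2r=0$. For $r=1$, 10 and 100 it equals 1, 2.009 and 2.325. This gives the third column of Table I. It bounds this formula, and not every conceivable processing of data with unequal arriving intensities.

## 2. Gain at every loss

We first need an entropy expansion. Let $A$ and $B$ be positive matrices and let $\Pi$ project onto the kernel of $A$. Then

$$S\big((1-q)A+qB\big)=S(A)+{\rm Tr}(\Pi B)\,q\log_2\frac1q+O(q).\tag{8}$$

Indeed, the eigenvalues can be chosen analytic in $q$ [26]. Those that start away from zero move by $O(q)$. The others equal $q\lambda_j+O(q^2)$, where the $\lambda_j$ are the eigenvalues of $\Pi B\Pi$ on the kernel. Summing $-\lambda\log_2\lambda$ gives Eq. (8).

For $s=+$ we have $\rho_{+,x}=(1-q)A_x+qB_x$, with

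$$A_x=\tfrac14|\psi_x\rangle\langle\psi_x|,\qquad B_x=\tfrac14\sum_{\beta=\pm i\gamma}|x,\beta\rangle_+\langle x,\beta| .$$

Since $c<1$, the vectors $\psi_1$ and $\psi_{-1}$ span a plane. Let $\chi_x$ be a unit vector in this plane orthogonal to $\psi_x$. The kernel projectors of $A_x$ and of $A_1+A_{-1}$ differ by $|\chi_x\rangle\langle\chi_x|$.

Apply Eq. (8) to the three entropies in $\mathcal H_+$, and use $\Lambda=Q_1\le q$. This gives Eq. (3) with

$$\kappa=2\sum_x\langle\chi_x|B_x|\chi_x\rangle .$$

It remains to show that $\kappa>0$. Let $\varphi=|1,i\gamma\rangle_+$ and $\zeta=t_Bb(b+i\gamma)$, whose real part is $m>0$. Equation (6) gives

$$\langle\psi_{\pm1}|\varphi\rangle=\langle\pm a|a\rangle\langle\pm b|i\gamma\rangle\,(1-e^{\mp\zeta})\neq0,\qquad \left|\frac{\langle\psi_{-1}|\varphi\rangle}{\langle\psi_{1}|\varphi\rangle}\right|=e^{-2a^2+m}.$$

If $\langle\chi_1|\varphi\rangle$ vanished, the projection of $\varphi$ on the plane would be parallel to $\psi_1$. The last ratio would then equal $c=e^{-2a^2-2b^2+2m}$. This requires $m=2b^2$, which contradicts $m=t_Bb^2\le b^2$. Hence $\kappa>0$. ∎

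## 3. Key rate at high loss

Divide Eq. (6) by $t_B$ and let $t_B\to0$ at fixed $r$. The limit is the Gram matrix of the vectors $(xb+s\beta)|xa\rangle|\beta\rangle/\sqrt2$. By continuity and homogeneity, we may use these vectors to compute the limit of $R/t_B$.

In this limit $Q_0/t_B\to w$ and $Q_1/t_B\to w\delta$, where

$$w=2(1-q)b^2,\qquad w\delta=q(b^2+\gamma^2),\qquad\text{so that}\quad w=\frac{2b^2}{1+2b^2\delta/(b^2+\gamma^2)} .$$

The operator $\rho_{+,1}/t_B$ becomes $w\,\omega/4$, with $\omega=|a\rangle\langle a|\otimes\sum_{j=0}^2|v_j\rangle\langle v_j|$ and

$$v_0=|b\rangle,\qquad v_1=\frac{\sqrt\delta}{2}\big(|i\gamma\rangle+|{-i\gamma}\rangle\big),\qquad v_2=\frac{\sqrt\delta}{2i}\big(|i\gamma\rangle-|{-i\gamma}\rangle\big).$$

Changing the sign of $x$ conjugates $\omega$ by the total photon-number parity. The average over $x$ is therefore $P_+\omega P_++P_-\omega P_-$, where $P_\pm$ are the parity projectors.

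The nonzero eigenvalues of $\omega$ and of $P_\pm\omega P_\pm$ are those of the Gram matrices of the vectors $|a\rangle v_j$ and $P_\pm|a\rangle v_j$. Since $v_1$ is even and $v_2$ is odd, these matrices are

$$G=\begin{pmatrix}1&k_1&k_2\\k_1&d_1&0\\k_2&0&d_2\end{pmatrix},\qquad G_\pm=\begin{pmatrix}\frac{1\pm e^{-2M}}2&g_\pm k_1&g_\mp k_2\\ g_\pm k_1&g_\pm d_1&0\\ g_\mp k_2&0&g_\mp d_2\end{pmatrix}.$$

Here $M=a^2+b^2$ and

$$k_1+ik_2=\sqrt\delta\,e^{-(b^2+\gamma^2)/2}e^{ib\gamma},\qquad d_{1,2}=\delta\,\frac{1\pm e^{-2\gamma^2}}2,\qquad g_\pm=\frac{1\pm e^{-2a^2}}2 .$$

Using $2S(\omega/2)=S(\omega)+1+\delta$, we find

$$\frac{\mathcal H_++\mathcal H_-}{t_B}\to w\,[1+\delta+S(G)-S(G_+)-S(G_-)] .$$

Subtracting the erasure cost $w\delta$ leaves

$$\lim_{t_B\to0}\frac R{t_B}=w\,\big[1+S(G)-S(G_+)-S(G_-)\big].\tag{9}$$

## 4. Misalignment model

With misalignment $e$, the operator $F_s$ is replaced by $(1-e)F_s+eF_{-s}$ for $s=\pm$. The security proof applies to this measurement unchanged. Eve's vectors can be taken as

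$$\sqrt{1-e}\;|x,\beta\rangle_s\otimes|0\rangle+\sqrt e\;|x,\beta\rangle_{-s}\otimes|1\rangle,$$

because they have the required Gram matrix. Let $\Delta$ dephase the last qubit. For the dephased states, the weighted conditional entropy is $(1-e)\mathcal H_s+e\mathcal H_{-s}$, whose sum over $s$ has its noiseless value.

Undoing $\Delta$ cannot increase the term $S(\sum_x\rho_{s,x})$. It lowers each term $S(\rho_{s,x})$ by the relative entropy $D(\rho_{s,x}\|\Delta\rho_{s,x})$. By joint convexity, this is at most the sum of its values on the individual weighted vectors.

For a signal, one of the two components vanishes and the value is zero. For a mask, $|x,\beta\rangle_s$ and $|x,\beta\rangle_{-s}$ have equal norms, so the value is $h(e)$ times the weight of the vector. Eve's entropy thus falls by at most $Q_1h(e)$. Bob's entropy $\Lambda$ rises by $Q_0h(e)$. This proves Eq. (4), with equality for $q=0$. ∎

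For $e=0.018$ we have $h(e)=0.13006$. Set 4 below has $r=10$ and $Q/t_B=w(1+\delta)=0.44444$. Equation (4) gives $0.15720-0.05780=0.0994$ in units of $t_B$. For $q=0$ the rate is $\frac{20}{11}M[1-h(e)-H(M)]$, whose maximum is $0.0856$, at $M\simeq0.153$.

## 5. Detailed numerical results

The numbers below are direct evaluations of Eq. (9). For each matrix $X\in\{G,G_+,G_-\}$, the eigenvalues are the three roots of

$$\lambda=X_{00}+\frac{X_{01}^2}{\lambda-X_{11}}+\frac{X_{02}^2}{\lambda-X_{22}} .$$

An error of $10^{-6}$ in every eigenvalue would change $R/t_B$ by less than $10^{-4}$. The smallest gain claimed in Table I is $4.8\times10^{-4}$.

| Set | $r$ | $a^2$ | $b^2$ | $\gamma^2$ | $\delta$ | $w$ | $R/t_B$ |
|---|---|---|---|---|---|---|---|
| 1 | 1 | 0.11 | 0.11 | 0.75 | 0.01 | 0.219439 | 0.07189 |
| 2 | 10 | 0.025 | 0.25 | 0.75 | 0.25 | 0.444444 | 0.16093 |
| 3 | 100 | 0.004 | 0.40 | 0.60 | 0.60 | 0.540541 | 0.21739 |
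| 4 | 10 | 0.02 | 0.20 | 0.80 | 0.20 | 0.370370 | 0.15720 |

*Table II. Parameters and high-loss rates. Sets 1–3 are used in Table I, and set 4 in Supplementary Section 4.*

| Set | Matrix | Eigenvalues | $S$ (bits) |
|---|---|---|---|
| 1 | $G$ | 1.004239, 0.004209, 0.001552 | 0.04157 |
| | $G_+$ | 0.825876, 0.001670, 0.000368 | 0.24755 |
| | $G_-$ | 0.179759, 0.002127, 0.000201 | 0.46641 |
| 2 | $G$ | 1.096507, 0.113057, 0.040435 | 0.39695 |
| | $G_+$ | 0.886328, 0.051342, 0.002335 | 0.39465 |
| | $G_-$ | 0.290441, 0.016910, 0.002643 | 0.64022 |
| 3 | $G$ | 1.247569, 0.274329, 0.078102 | 0.40108 |
| | $G_+$ | 1.001251, 0.110429, 0.000833 | 0.35774 |
| | $G_-$ | 0.465788, 0.020209, 0.001490 | 0.64116 |
| 4 | $G$ | 1.076467, 0.089653, 0.033880 | 0.36296 |
| | $G_+$ | 0.898840, 0.041025, 0.001551 | 0.34179 |
| | $G_-$ | 0.243125, 0.013766, 0.001694 | 0.59673 |

*Table III. Spectra and entropies entering Eq. (9).*
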